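\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\Y}{{\cal Y}}
\newcommand{\lv}{\underline v}
\newcommand{\uv}{\overline v}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{\bf Uniqueness for a global-in-time\\ parabolic equation\\ without smallness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A heat equation whose absorption coefficient $\varphi$ depends on the integral of the solution over the whole time interval is studied. Its solution was known to be unique for short intervals or small data. Uniqueness and a pointwise stability estimate are proved for all intervals and all nonnegative data, provided $s\varphi(s)$ is nondecreasing. This condition is shown to be necessary for uniqueness in all domains, and a counterexample is given for data that change sign. The proofs adapt a splitting argument from the theory of inverse problems that rests on a positivity principle.
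\end{abstract}

\section*{Introduction}

The equation
$$
u_t-\Delta u+\varphi\Bigl(\int_0^T u(s,x)\,ds\Bigr)u=0
$$
arises in the modelling of a polymer chain in a liquid \cite{SS,St1,St2}. The variable $t$ runs along the chain. Every segment interacts with all the others, so the potential $\varphi$ involves the whole interval $(0,T)$. The problem is therefore not causal, and a result for short intervals cannot be extended to long ones step by step.

Solvability is well understood. Starovoitov \cite{St2} constructed weak solutions for continuous $\varphi\ge0$ such that $s\varphi(s)$ is differentiable and nondecreasing. Walker \cite{Wa1} obtained strong solutions for every continuous $\varphi\ge 0$ and bounded initial data. Weighted time integrals are treated in \cite{St3,Wa2}, and nonlocal diffusion in \cite{DFT}. In contrast, all uniqueness theorems known to us contain a smallness condition. In \cite{St2,DFT} the length $T$ is restricted. In \cite{Wa1}, Proposition 4.1, $\varphi$ is locally Lipschitz and $T\|u_0\|_{L_p}$ is small. We know of no earlier example of non-uniqueness either.

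Here we decide whether smallness is needed. For the Dirichlet problem the answer is as follows.
\begin{itemize}
\item If $s\varphi(s)$ is nondecreasing for $s\ge0$, the solution is unique for every $T$ and every $u_0\ge0$. No Lipschitz or growth condition is imposed. Two solutions with nonnegative initial values satisfy
$$
\int_0^T|u_1-u_2|\,dt\le 2(-\Delta)^{-1}|u_1(0,\cdot)-u_2(0,\cdot)| .
$$
\item For any other continuous $\varphi\ge0$, uniqueness fails for some domain, some $T$ and a positive constant $u_0$.
\item In a fixed domain with principal eigenvalue $\lambda_1$, it suffices that $s\varphi(s)+\lambda_1s$ is nondecreasing. The constant $\lambda_1$ is optimal for every domain and every finite $T$.
\item If $u_0$ changes sign, uniqueness can fail even for $\varphi(s)=\max\{s;0\}$. So for signed data the smallness conditions of \cite{St2,Wa1} cannot simply be dropped.
\end{itemize}
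The uniqueness theorems are proved for weighted integrals and for generators of positive semigroups in place of $\Delta$.

The idea comes from inverse problems. Janno and Kasemets \cite{JK}, developing a method of Isakov \cite{Is}, recover a space-dependent factor in a time-fractional equation from a time integral of the state. They split the difference of two factors into its positive and negative parts and obtain two nonnegative solutions from a positivity principle. Then they integrate in time and apply an elliptic maximum principle. In their problem the two time integrals coincide, because the integral is measured. In ours they do not, and we work with the larger of the two. To reach the sharp condition on $\varphi$, we turn this maximum into a norm. In the critical case we linearize around the smaller of the two potentials.

Section 1 states the problem. Sections 2 and 3 collect auxiliary facts and the positivity principle. Uniqueness and stability are proved in Section 4, and the critical case is handled in Section 5. Section 6 contains the counterexamples and Section 7 some extensions. An existence theorem with a globally convergent iteration is given in the appendix.

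\section{Problem formulation}

Throughout the paper
$$
\varphi\in C(\R),\qquad \varphi\ge0,\qquad \psi(s)=s\varphi(s).
$$
The model problem is
\begin{equation}\label{model}
\begin{split}
&u_t=\Delta u-\varphi\Bigl(\int_0^Tu\,ds\Bigr)u\quad\mbox{in }(0,T)\times\Omega,\\
&u|_{\partial\Omega}=0,\qquad u(0,\cdot)=u_0,
\end{split}
\end{equation}
where $\Omega\subset\R^n$ is bounded, open and connected, with a smooth boundary.

We treat it in a more general form. Let $(\Omega,\mu)$ be a $\sigma$-finite measure space and $X=L_1(\Omega,\mu)$, with norm $\|\cdot\|$. Let $A$ generate a strongly continuous semigroup $S$ in $X$ such that
\begin{equation}\label{semi}
S(t)g\ge0\ \mbox{ for }g\ge0,\qquad \|S(t)\|\le e^{-\lambda_1t}\ \mbox{ with some }\lambda_1\ge0 .
\end{equation}
For $\sigma>-\lambda_1$ the operator $R(\sigma)=(\sigma-A)^{-1}=\int_0^\infty e^{-\sigma t}S(t)\,dt$ is positive, and $\|R(\sigma)\|\le(\sigma+\lambda_1)^{-1}$. By the solution of $w_t=Aw+h$, $w(0)=w_0$ we mean the mild solution
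\begin{equation}\label{duh}
w(t)=S(t)w_0+\int_0^tS(t-s)h(s)\,ds .
\end{equation}

Let $0<T\le\infty$, and let $\varkappa:[0,T)\to(0,\infty)$ be a right-continuous weight such that
\begin{equation}\label{weight}
e^{\theta t}\varkappa(t)\ \mbox{ is nonincreasing for some }\theta\in\R .
\end{equation}
We write
$$
\av{y}=\int_0^T\varkappa(t)y(t)\,dt,\qquad \Y=L_1\bigl((0,T)\times\Omega,\ \varkappa\,dt\,d\mu\bigr).
$$
Elements of $\Y$ belong to $L_1((0,\tau);X)$ for every $\tau<T$.

\medskip\noindent
P.\ Given $u_0\in X$ and $f\in\Y$, find $u\in C([0,T);X)\cap\Y$ such that $\varphi(\av u)u\in\Y$ and
\begin{equation}\label{main}
u_t=Au-\varphi(\av u)u+f,\qquad u(0)=u_0 .
\end{equation}

The solution of $U_t=AU+f$, $U(0)=u_0$ is denoted by $U$. Our condition on the nonlinearity is
\begin{equation}\label{mono}
\psi(s)+\lambda s\ \mbox{ is nondecreasing on }[0,\infty),
\end{equation}
where $\lambda\in\R$ will be compared with $\lambda_1+\theta$. Since $\psi(0)=0$, it implies
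\begin{equation}\label{low}
\varphi(s)\ge-\lambda\quad\mbox{for }s\ge0 .
\end{equation}

By the {\it Dirichlet case} we mean the following choice. The domain $\Omega$ is as in \eqref{model}, and $\lambda_1>0$ is the principal Dirichlet eigenvalue of $-\Delta$, with eigenfunction $e_1>0$, $\max e_1=1$. We take $d\mu=e_1dx$ and the Dirichlet heat semigroup $S$. Then \eqref{semi} holds, because $\int e_1S(t)g\,dx=e^{-\lambda_1t}\int e_1g\,dx$. Problem \eqref{model} corresponds to $\varkappa=1$, $\theta=0$, $f=0$. Its strong solutions solve P. So do weak solutions in $L_2((0,T);H^1_0(\Omega))$, $T<\infty$, whose absorption term is integrable: testing with eigenfunctions gives \eqref{duh}.

\section{Preliminaries}

We begin with standard facts.

\stat{Lemma 1} {\it Let $\tau<\infty$, $w_0\in X$, $h\in L_1((0,\tau);X)$ and $M\in\R$. For $w\in C([0,\tau];X)$, the relation \eqref{duh} on $[0,\tau]$ is equivalent to each of the following relations on $[0,\tau]$:
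\begin{align}
&\int_0^tw\,ds\in D(A),\qquad w(t)=w_0+A\int_0^tw\,ds+\int_0^th\,ds,\label{integ}\\
&w(t)=e^{-Mt}S(t)w_0+\int_0^te^{-M(t-s)}S(t-s)(h+Mw)(s)\,ds.\label{shift}
\end{align}
If $q\in L_\infty(\Omega)$, the problem $w_t=Aw-qw+h$, $w(0)=w_0$ has exactly one solution in $C([0,\tau];X)$.}

\pf The equivalence of \eqref{duh} and \eqref{integ} is Proposition 3.1.16 of \cite{ABHN}. Applying it to the generator $A-M$ gives \eqref{shift}. The last assertion follows by Picard iteration. \epf

\stat{Lemma 2} {\it Let $T<\infty$, and let $\nu$ be the positive measure on $(0,T]$ with $\nu((t,T])=e^{\theta t}\varkappa(t)$ for $0\le t<T$. If $h\in L_1((0,T);X)$ and $w$ is given by \eqref{duh}, then $\av w\in D(A)$ and}
\begin{equation}\label{ell}
(\theta-A)\av w+\int_{(0,T]}e^{-\theta\tau}w(\tau)\,d\nu(\tau)=\varkappa(0)w_0+\av h .
\end{equation}

\pf The function $e^{-\theta t}w$ solves the equation with generator $A-\theta$ and source $e^{-\theta t}h$. By \eqref{integ},
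$$
(\theta-A)\int_0^\tau e^{-\theta t}w\,dt+e^{-\theta\tau}w(\tau)=w_0+\int_0^\tau e^{-\theta t}h\,dt .
$$
Integrate with respect to $d\nu(\tau)$, using Fubini's theorem and the closedness of $A$. \epf

For a scalar function $y\in L_1((0,T),\varkappa\,dt)$ put $y^\pm=\max\{\pm y;0\}$ and
\begin{equation}\label{norm}
\nn y=\max\{\av{y^+};\av{y^-}\}=\tfrac12\bigl(\av{|y|}+|\av y|\bigr).
\end{equation}
This is a norm, and
\begin{equation}\label{equiv}
|\av y|\le\nn y\le\av{|y|}\le2\nn y .
\end{equation}
For $y\in\Y$ we apply it at each $x$, so that $\nn y\in X$. The next lemma shows that this norm is adapted to \eqref{mono}.

\stat{Lemma 3} {\it Assume \eqref{mono}. Let $y_1,y_2\ge0$ be scalar functions with finite $s_j=\av{y_j}$. Let $M$ satisfy
\begin{equation}\label{Mcond}
M\ge\max\{\varphi(s_1);\varphi(s_2)\},\qquad (\psi(s_1)-\psi(s_2))(s_1-s_2)\le M(s_1-s_2)^2 .
\end{equation}
Then}
$$
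\nn{(M-\varphi(s_1))y_1-(M-\varphi(s_2))y_2}\le(M+\lambda)\nn{y_1-y_2}.
$$

\pf By symmetry we may assume $s_1\ge s_2$. Put $c_j=M-\varphi(s_j)$, $y=y_1-y_2$ and $h=c_1y_1-c_2y_2$. We have $\av y=s_1-s_2\ge0$ and $\av h=M(s_1-s_2)-(\psi(s_1)-\psi(s_2))$. Hence \eqref{mono}, \eqref{low} and \eqref{Mcond} give
$$
0\le c_j\le M+\lambda,\qquad 0\le\av h\le(M+\lambda)\av y .
$$
In particular $\nn y=\av{y^+}$ and $\nn h=\av{h^+}$.

If $c_1\le c_2$, then $h\le c_1y$ because $y_2\ge0$. Thus $\av{h^+}\le(M+\lambda)\av{y^+}$. If $c_1>c_2$, then $h\ge c_2y$ because $y_1\ge0$. Thus $h^-\le c_2y^-$, and
$$
\av{h^+}=\av h+\av{h^-}\le(M+\lambda)\bigl(\av y+\av{y^-}\bigr)=(M+\lambda)\av{y^+}.
$$
The inequality holds in both cases. \epf

\section{Positivity principle}

The following lemma is a semigroup counterpart of Theorem 2 of \cite{JK}. We include a proof because the potential may be unbounded. Its second part uses the condition
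\begin{equation}\label{strict}
S(t)g>0\ \mbox{ a.e. on }\{g>0\}\quad\mbox{for all }t>0,\ 0\le g\in X .
\end{equation}
This holds whenever $S(t)$ has a strictly positive kernel, in particular in the Dirichlet case.

\stat{Lemma 4} {\it Let $q\ge0$ be measurable on $\Omega$. Let $w\in C([0,\tau];X)$ solve $w_t=Aw-qw+h$, where $qw,h\in L_1((0,\tau);X)$, $h\ge0$ and $w(0)\ge0$. Then
\begin{description}
\item{\rm(i)} $w\ge0$;
\item{\rm(ii)} if $q$ is bounded, \eqref{strict} holds and $w(\tau)=0$ a.e. on a measurable set $E$, then $w(t)=0$ a.e. on $E$ for every $t\in[0,\tau]$.
\end{description}}

\pf For $M>0$ we have $((M-q)w)^-\le Mw^-+(q-M)^+|w|$. Put $r_M(t)=\|(q-M)^+w(t)\|$. By \eqref{shift} and \eqref{semi},
$$
\|w^-(t)\|\le b(t):=\int_0^te^{-M(t-s)}\bigl(M\|w^-(s)\|+r_M(s)\bigr)ds .
$$
Therefore $b'=-Mb+M\|w^-\|+r_M\le r_M$, and $\|w^-(t)\|\le\int_0^\tau r_M\,ds$. This integral tends to zero as $M\to\infty$ by dominated convergence, which proves (i).

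For (ii), use \eqref{shift} on $[t,\tau]$ with $M=\|q\|_\infty$. The source $h+(M-q)w$ is nonnegative, so $w(\tau)\ge e^{-M(\tau-t)}S(\tau-t)w(t)$. Now apply \eqref{strict}. \epf

By Lemma 4 (i) and \eqref{duh}, every solution of P satisfies
\begin{equation}\label{bounds}
0\le u\le U\qquad\mbox{if }u_0\ge0,\ f\ge0 .
\end{equation}
Splitting the data into positive and negative parts gives a linear estimate in the norm \eqref{norm}.

\stat{Lemma 5} {\it Let $M+\theta+\lambda_1>0$, $w_0\in X$ and $h\in\Y$. The solution of $w_t=Aw-Mw+h$, $w(0)=w_0$ belongs to $\Y$, and}
$$
\nn w\le R(M+\theta)\bigl(\varkappa(0)|w_0|+\nn h\bigr)\quad\mbox{a.e. in }\Omega .
$$

\pf Let $w_\pm\ge0$ be the solutions with the data $w_0^\pm$, $h^\pm$. Then $w=w_+-w_-$, so $w^\pm\le w_\pm$. By \eqref{weight}, $\varkappa(s+r)\le e^{-\theta r}\varkappa(s)$. Tonelli's theorem yields
\begin{align*}
\av{w_\pm}&=\int_0^T\varkappa(r)e^{-Mr}S(r)w_0^\pm\,dr+\int_0^T\!\!\int_0^{T-s}\varkappa(s+r)e^{-Mr}S(r)h^\pm(s)\,dr\,ds\\
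&\le R(M+\theta)\bigl(\varkappa(0)w_0^\pm+\av{h^\pm}\bigr).
\end{align*}
For both signs, $w_0^\pm\le|w_0|$ and $\av{h^\pm}\le\nn h$. \epf

\section{Uniqueness and stability in the general case}

\stat{Theorem 1} {\it Assume \eqref{semi}, \eqref{weight} and \eqref{mono} with $\lambda<\lambda_1+\theta$. Let $u_1,u_2$ be nonnegative solutions of {\rm P} with data $(u_{0,1},f_1)$ and $(u_{0,2},f_2)$. Then
\begin{equation}\label{stab}
\nn{u_1-u_2}\le(\theta-\lambda-A)^{-1}\bigl(\varkappa(0)|u_{0,1}-u_{0,2}|+\av{|f_1-f_2|}\bigr)
\end{equation}
a.e. in $\Omega$. In particular, {\rm P} has at most one solution if $u_0\ge0$ and $f\ge0$.}

\pf Put $u=u_1-u_2$, $v_j=\av{u_j}$, $m=\nn u$ and
$$
d=\varkappa(0)|u_{0,1}-u_{0,2}|+\av{|f_1-f_2|}.
$$
For $M>|\lambda|$ we write the equation for $u$ as
$$
u_t=Au-Mu+h_M+f_1-f_2,\qquad h_M=(M-\varphi(v_1))u_1-(M-\varphi(v_2))u_2 .
$$
Let $B_M$ be the set of those $x$ for which \eqref{Mcond} fails with $s_j=v_j(x)$. Any fixed pair $s_1,s_2$ satisfies \eqref{Mcond} for large $M$. Hence the sets $B_M$ decrease to a null set as $M\to\infty$.

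Outside $B_M$, Lemma 3 gives $\nn{h_M}\le(M+\lambda)m$. On $B_M$, the triangle inequality gives $\nn{h_M}\le Mm+\psi(v_1)+\psi(v_2)$. Consequently
$$
\nn{h_M}\le(M+\lambda)m+\varepsilon_M,\qquad \varepsilon_M=\bigl(|\lambda|m+\psi(v_1)+\psi(v_2)\bigr){\bf 1}_{B_M}.
$$
By the definition of a solution, $\psi(v_j)=\av{\varphi(v_j)u_j}\in X$. Thus $\|\varepsilon_M\|\to0$.

Lemma 5 now implies
\begin{equation}\label{iter}
m\le(M+\lambda)R(M+\theta)m+R(M+\theta)(d+\varepsilon_M).
\end{equation}
The operator $(M+\lambda)R(M+\theta)$ is positive, with norm at most $(M+\lambda)/(M+\theta+\lambda_1)<1$. Iterating \eqref{iter} and summing the Neumann series of the resolvent, we get
$$
m\le\sum_{k=0}^\infty(M+\lambda)^kR(M+\theta)^{k+1}(d+\varepsilon_M)=R(\theta-\lambda)(d+\varepsilon_M).
$$
Letting $M\to\infty$ proves \eqref{stab}. The last assertion follows from \eqref{bounds}, \eqref{stab} and $\varkappa>0$. \epf

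For the model problem take $\lambda=\theta=0$ and use \eqref{equiv}.

\stat{Corollary 1} {\it Let $s\varphi(s)$ be nondecreasing on $[0,\infty)$ and $0<T\le\infty$. Then \eqref{model} has at most one solution for every nonnegative $u_0\in L_1(\Omega)$. Solutions with nonnegative initial values $u_{0,1},u_{0,2}$ satisfy}
\begin{align*}
\Bigl|\int_0^T(u_1-u_2)\,dt\Bigr|&\le(-\Delta)^{-1}|u_{0,1}-u_{0,2}|,\\
\int_0^T|u_1-u_2|\,dt&\le2(-\Delta)^{-1}|u_{0,1}-u_{0,2}| .
\end{align*}

The right-hand sides do not depend on $T$ or $\varphi$. The first inequality is an equality for $\varphi=0$, $T=\infty$ and ordered data.

\section{Uniqueness in the critical case}

For $\lambda=\lambda_1+\theta$ the Neumann series is not available. We follow instead the scheme of Theorem 4 of \cite{JK}, which uses the second part of the positivity principle.

\stat{Theorem 2} {\it Let $T<\infty$. Assume \eqref{semi}, \eqref{weight}, \eqref{strict} and \eqref{mono} with $\lambda=\lambda_1+\theta$. Let $u_0\ge0$, $0\le f\in L_1((0,T);X)$ and $\av U\in L_\infty(\Omega)$. Then {\rm P} has at most one solution.}

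\pf Let $u_1,u_2$ be solutions, $v_j=\av{u_j}$ and $q_j=\varphi(v_j)$. By \eqref{bounds}, $0\le u_j\in L_1((0,T);X)$ and $q_j\in L_\infty(\Omega)$. Put
$$
q=\min\{q_1;q_2\},\qquad z=q_2-q_1,
$$
so that $q_2=q+z^+$ and $q_1=q+z^-$. The difference $u=u_1-u_2$ solves
$$
u_t=Au-qu+z^+u_2-z^-u_1,\qquad u(0)=0 .
$$
By Lemma 1, $u=w_+-w_-$, where $w_\pm(0)=0$ and
$$
(w_+)_t=Aw_+-qw_++z^+u_2,\qquad (w_-)_t=Aw_--qw_-+z^-u_1 .
$$
Lemma 4 gives $w_\pm\ge0$. Put $W_\pm=\av{w_\pm}$ and $D_\pm=\int e^{-\theta\tau}w_\pm(\tau)\,d\nu(\tau)\ge0$. Then
\begin{equation}\label{WW}
v_2+W_+=v_1+W_-,
\end{equation}
and Lemma 2 yields
\begin{equation}\label{ellpm}
\begin{split}
(\theta-A)W_++D_+&=z^+v_2-qW_+,\\
(\theta-A)W_-+D_-&=z^-v_1-qW_- .
\end{split}
\end{equation}

Let $E_+=\{v_1\ge v_2\}$, $E_-=\Omega\setminus E_+$ and $m=\max\{W_+;W_-\}$. By \eqref{WW}, $m=W_\pm$ on $E_\pm$. We claim that
\begin{equation}\label{claim}
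(\theta-A)W_\pm+D_\pm\le\lambda m\quad\mbox{on }E_\pm .
\end{equation}
Consider a point of $E_+$. If $z\le0$, the first right-hand side in \eqref{ellpm} equals $-qW_+$, which is at most $\lambda W_+$ by \eqref{low}. If $z>0$, then $q=q_1$, and \eqref{WW}, \eqref{mono}, \eqref{low} give
\begin{align*}
z^+v_2-qW_+&=q_2v_2-q_1(v_2+W_+)=\psi(v_2)-\psi(v_1)-q_1W_-\\
&\le\lambda(v_1-v_2)+\lambda W_-=\lambda W_+ .
\end{align*}
On $E_-$ we interchange the indices. This proves \eqref{claim}.

Next we need a maximum principle for $m$. Since $0\le W_\pm\le m$,
$$
\int_{E_+}S(t)W_+\,d\mu+\int_{E_-}S(t)W_-\,d\mu\le\|S(t)m\|\le e^{-\lambda_1t}\|m\|,
$$
with equality at $t=0$. As $W_\pm\in D(A)$, we may differentiate at $t=0$:
$$
\int_{E_+}AW_+\,d\mu+\int_{E_-}AW_-\,d\mu\le-\lambda_1\|m\| .
$$
Integrating \eqref{claim} over $E_\pm$ and adding, we find
$$
\int_{E_+}D_+\,d\mu+\int_{E_-}D_-\,d\mu\le(\lambda-\theta-\lambda_1)\|m\|=0 .
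$$
So for $\nu$-almost every $\tau$ we have $w_\pm(\tau)=0$ a.e. on $E_\pm$. For any $t<T$ there is such a $\tau>t$, because $\nu((t,T])>0$. Lemma 4 (ii) gives $w_\pm(t)=0$ a.e. on $E_\pm$. Thus $W_\pm=0$ on $E_\pm$, that is, $m=0$. Hence $w_+=w_-=0$ and $u_1=u_2$. \epf

By Theorem 1.1 of \cite{Wa1}, problem \eqref{model} has a strong solution for every continuous $\varphi\ge0$, $T<\infty$ and $u_0\in L_\infty(\Omega)$. Together with Theorem 2 this gives the following.

\stat{Corollary 2} {\it Let $s\varphi(s)+\lambda_1s$ be nondecreasing on $[0,\infty)$. Then \eqref{model} has exactly one solution for every $T<\infty$ and every bounded $u_0\ge0$.}

\section{Non-uniqueness results}

In this section we work in the Dirichlet case with $T<\infty$. We assume $\varkappa\in C^1[0,T]$, $\varkappa>0$ on $[0,T]$, and take the largest constant in \eqref{weight}, namely $\theta=\min(-\varkappa'/\varkappa)$. Put $p=-\varkappa'-\theta\varkappa\ge0$.

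First let the data $u_0,f\ge0$ be bounded and independent of $x$. Define
$$
c=\varkappa(0)u_0+\av f,\qquad g(s)=c-\theta s-\psi(s)\quad(s\ge0).
$$
For $0\le q\in C(\overline\Omega)$ let $u[q]$ solve $u_t=\Delta u-qu+f$, $u(0)=u_0$. Then \eqref{ell} reads
\begin{equation}\label{ellq}
(\theta+q-\Delta)\av{u[q]}=c-D[q],\qquad D[q]=\varkappa(T)u[q](T)+\int_0^Tp\,u[q]\,dt\ge0 .
\end{equation}
The maximum principle gives $\|u[q]-u[\tilde q]\|_\infty\le T\|U\|_\infty\|q-\tilde q\|_\infty$. Hence $q\mapsto D[q]$ is continuous in the supremum norm. The next lemma adapts the classical method of lower and upper solutions (cf. \cite{Am}) to \eqref{ellq}.

\stat{Lemma 6} {\it Let $\varphi+\theta\ge0$ and $0<\delta\le c$. Let $\lv,\uv\in C^2(\overline\Omega)$ satisfy $\lv\le0$ on $\partial\Omega$, and
$$
\lv^+\le\uv,\qquad -\Delta\lv\le g(\lv^+)-\delta,\qquad -\Delta\uv\ge g(\uv)\quad\mbox{in }\Omega .
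$$
Suppose $D[\varphi(w)]\le\delta$ for all $w\in C(\overline\Omega)$ with $0\le w\le\uv$. Then {\rm P} has a solution with $\lv^+\le\av u\le\uv$.}

\pf Let $\Pi w=\min\{\max\{w;\lv^+\};\uv\}$. The map
$$
w\mapsto(-\Delta)^{-1}\bigl(g(\Pi w)-D[\varphi(\Pi w)]\bigr)
$$
is continuous in $C(\overline\Omega)$. Its range is bounded in $W^2_r(\Omega)$ for every $r<\infty$. By Schauder's theorem it has a fixed point $v$.

On the open set $\{v>\uv\}$ the function $v-\uv$ is subharmonic, and it vanishes on the boundary of this set. So the set is empty. Likewise $\lv-v$ is subharmonic on $\{v<\lv\}$, and this set is empty. On $\{v<0\}$ we now have $\Pi v=0$ and $-\Delta v\ge c-\delta\ge0$, so this set is empty too.

Thus $\Pi v=v$. With $q=\varphi(v)$ we obtain $(\theta+q-\Delta)v=c-D[q]$. Since $\theta+q\ge0$, this linear Dirichlet problem has only one solution. By \eqref{ellq}, $v=\av{u[q]}$, and $u[q]$ solves P. \epf

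\stat{Theorem 3} {\it Suppose that $s\varphi(s)$ is not nondecreasing on $[0,\infty)$. Then there are $c,r>0$ with the following property. If $\Omega$ contains a ball of radius $r$, then \eqref{model} with $u_0=c$ has at least two solutions for all sufficiently large $T$.}

\pf Choose $s_2>0$ such that $c:=\max_{[0,s_2]}\psi>\psi(s_2)$, and $s_1\in(0,s_2)$ with $\psi(s_1)=c$. Then $g=c-\psi\ge0$ on $[0,s_2]$ and $g(s_1)=0$. There are $s_3\in(s_1,s_2)$ and $\gamma\in(0,c]$ such that $g\ge\gamma$ on $[s_3,s_2]$.

Take a nondecreasing $h\in C^\infty(\R)$ with $h(s)=s$ for $s\le s_3$ and $h(s)=s_2$ for large $s$. The function $\zeta(x)=h(|x|^{-n}-1)$, $\zeta(0)=s_2$, is smooth in $\R^n$ and has a bounded Laplacian. Fix $r$ with $r^{-2}\|\Delta\zeta\|_\infty\le\gamma/2$. After a translation, $\{|x|<r\}\subset\Omega\subset\{|x|<r_1\}$ for some $r_1$. Put
$$
\lv(x)=\zeta(x/r),\qquad \uv(x)=s_2+\frac{c\,(r_1^2-|x|^2)}{2n},\qquad \delta=\min\Bigl\{\frac\gamma2;\frac{2nr^n}{r_1^{n+2}}\Bigr\}.
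$$
Where $\lv<s_3$, we have $\Delta\lv=2nr^n|x|^{-n-2}\ge\delta$ and $g(\lv^+)\ge0$. Elsewhere $-\Delta\lv\le\gamma/2\le g(\lv)-\delta$. Moreover $\lv\le0$ on $\partial\Omega$, $\lv^+\le s_2\le\uv$ and $-\Delta\uv=c\ge g(\uv)$.

For large $T$ we have $D[q]=u[q](T)\le cS(T)1\le\delta$ for all $q\ge0$. Lemma 6 gives a solution with $\av u\ge s_2$ at $x=0$. Applied to the constant pair $0,s_1$, it gives another solution with $\av u\le s_1$. \epf

Corollary 2 and Theorem 3 characterize the admissible potentials.

\stat{Corollary 3} {\it Fix $n\ge1$. Problem \eqref{model} is uniquely solvable for all $\Omega$, all $T<\infty$ and all bounded $u_0\ge0$ if and only if $s\varphi(s)$ is nondecreasing on $[0,\infty)$.}

\medskip
The constant $\lambda_1+\theta$ cannot be improved for any domain, interval or weight.

\stat{Theorem 4} {\it Let $\Omega$, $T$ and $\varkappa$ be as at the beginning of this section, and let $\lambda>\lambda_1+\theta$. There are a positive Lipschitz function $\varphi$ satisfying \eqref{mono} and bounded data $u_0,f\ge0$ for which {\rm P} has at least two solutions. If $p(0)=0$, in particular if $\varkappa=1$, one can take $f=0$.}

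\pf Put $\ell=\lambda-\theta>\lambda_1$ and choose $K>1$ with $\ell(K-1)>\lambda_1(K+1)$. For $0<b<1/2$ let $\lv=(e_1^2+b^2)^{1/2}-b$. Then $0\le\lv\le1$, $\max\lv>b$, $\lv=0$ on $\partial\Omega$, and
$$
-\Delta\lv=\frac{\lambda_1e_1^2}{\lv+b}-\frac{b^2|\nabla e_1|^2}{(\lv+b)^3}\le\lambda_1(\lv+b)-\frac{b^2|\nabla e_1|^2}{(\lv+b)^3}.
$$
Where $\lv\ge Kb$, this gives $\ell(\lv-b)+\Delta\lv\ge b\,[\ell(K-1)-\lambda_1(K+1)]>0$. Where $\lv\le Kb$, we have $e_1\le(K+1)b$ and
$$
\Delta\lv\ge\frac{|\nabla e_1|^2}{(K+1)^3b}-\lambda_1(K+1)b .
$$
By Hopf's lemma, $|\nabla e_1|$ is bounded away from zero near $\partial\Omega$. So the last expression is at least $1$ when $b$ is small. Fix such a $b$. For some $\delta>0$ we then have
\begin{equation}\label{sub}
-\Delta\lv\le\ell(\lv-b)^+-\delta\quad\mbox{in }\Omega .
\end{equation}

Let $c$ be a large parameter. Let $g$ be the piecewise linear function on $[0,2]$ with nodes
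$$
g(0)=c,\qquad g(b)=0,\qquad g(1)=\ell(1-b),\qquad g(2)=0 .
$$
Define $\varphi(s)=(c-g(s))/s-\theta$ on $(0,2]$. It is constant on $(0,b]$, and we extend it continuously by constants to $\R$. Then $\varphi$ is Lipschitz and $\varphi+\theta\ge(c-\ell)/2$. For large $c$ we thus have $\varphi+\theta\ge0$ and $\varphi\ge c/4$. The derivative of $\psi(s)+\lambda s$ equals $\ell-g'\ge0$ on $(0,2)$ and $c/2+\ell$ for $s>2$. Hence \eqref{mono} holds.

It remains to choose the data. Put $\varkappa_0=\min\varkappa$. The continuous function $p$ vanishes somewhere in $[0,T]$. So $p\le\delta\varkappa_0/8$ on some interval $[t_1,t_1+2\tau]\subset[0,T]$ with $\tau>0$, which does not depend on $c$. If $p(0)=0$, take $t_1=0$, $u_0=c/\varkappa(0)$ and $f=0$. Otherwise take $u_0=0$ and $f=c\,(\tau\varkappa)^{-1}{\bf 1}_{[t_1,t_1+\tau]}$. In both cases $\varkappa(0)u_0+\av f=c$.

For $q\ge c/4$ we have $u[q]\le y$, where $y'=-cy/4+f$, $y(0)=u_0$. This function vanishes for $t<t_1$, and
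$$
\int_0^Ty\,dt\le\frac4{\varkappa_0},\qquad y(t)\le\frac c{\varkappa_0}e^{-c\tau/4}\quad\mbox{for }t\ge t_1+2\tau .
$$
Therefore $D[q]\le\delta/2+Cce^{-c\tau/4}$ with $C$ independent of $c$. For large $c$ we get $D[q]\le\delta\le c$.

Since $g(s)\ge\ell(s-b)^+$ on $[0,1]$, inequality \eqref{sub} allows us to apply Lemma 6 to the pair $\lv,2$. The lemma also applies to the pair $0,b$. The two solutions differ, because $\max\lv>b$. \epf

Finally we show that the sign condition on the data is essential. The next theorem applies to $\varphi(s)=s^+$, which is Lipschitz and for which $s\varphi(s)$ is differentiable and nondecreasing on all of $\R$.

\stat{Theorem 5} {\it Let $\Omega=(0,\pi)$, $\varphi=0$ on $(-\infty,0]$, and $\varphi(s)\to\infty$ as $s\to\infty$. There is an absolute constant $T_0>0$ such that for every $T\le T_0$ problem \eqref{model} has at least two solutions for some sine polynomial $u_0$.}

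\pf Write
$$
Y(x)=-\sin x\cos^6x=\sum_{k=1}^7a_k\sin kx,\qquad y_0(x)=\sum_{k=1}^7\frac{k^2a_k}{1-e^{-k^2T}}\sin kx .
$$
Let $y(t)=S(t)y_0$ and $Z(t)=\int_0^ty\,ds$. Then
$$
Z(\sigma T,x)=\sum_ka_k\,\gamma(k^2T,\sigma)\sin kx,\qquad \gamma(a,\sigma)=\frac{1-e^{-a\sigma}}{1-e^{-a}} .
$$
In particular $Z(T)=Y\le0$. So for every $\Lambda>0$ the function $\Lambda y$ solves \eqref{model} with $u_0=\Lambda y_0$, and its potential is zero. We construct a solution with a nonzero potential.

As $a\to0$, $\gamma(a,\sigma)=\sum_{j=0}^3\gamma_j(\sigma)a^j+O(a^4)$ uniformly in $\sigma\in[0,1]$. Since $a/(1-e^{-a})=1+a/2+a^2/12+O(a^4)$,
$$
\gamma_3(\sigma)=-\frac{\sigma^4}{24}+\frac{\sigma^3}{12}-\frac{\sigma^2}{24}=-\frac{\sigma^2(1-\sigma)^2}{24}.
$$
Let $x_0=\pi/2$. The sum $\sum_ka_kk^{2j}\sin kx_0=(-1)^jY^{(2j)}(x_0)$ equals $0$ for $j\le2$ and $720$ for $j=3$. Thus
\begin{equation}\label{Zneg}
Z(\sigma T,x_0)=-30\,T^3\sigma^2(1-\sigma)^2+O(T^4).
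\end{equation}
The Dirichlet heat kernel $G$ satisfies $0\le G(t,x,\xi)\le(4\pi t)^{-1/2}$, and $(4\pi t)^{1/2}G(t,x_0,x_0)\to1$ as $t\to0$. The function
$$
N(x)=-\int_0^TG(T-s,x_0,x)Z(s,x)\,ds
$$
is continuous. By \eqref{Zneg},
$$
\lim_{T\to0}T^{-7/2}N(x_0)=\frac{30}{\sqrt{4\pi}}\int_0^1\sigma^2(1-\sigma)^{3/2}d\sigma>0 .
$$
Choose $T_0$ so that $N(x_0)>0$ for $T\le T_0$, and fix such a $T$. Then $N\ge N_0>0$ on a closed interval $J\subset(0,\pi)$ centred at $x_0$.

For $0\le q\in C[0,\pi]$ put $|q|_1=\int_0^\pi q\,dx$. Let $y_q$ solve $y_t=y_{xx}-qy$, $y(0)=y_0$, and let $Z_q(t)=\int_0^ty_q\,ds$, $Y_q=Z_q(T)$. We have $|y_q|\le\|y_0\|_\infty$ and
$$
y_q(t)-y(t)=-\int_0^tS(t-s)qy_q(s)\,ds,\qquad Y_q-Y=-\int_0^TS(T-s)qZ_q(s)\,ds .
$$
Below, $C$ does not depend on $q$ or $\Lambda$. The first formula and the bound for $G$ give $|y_q-y|+|Z_q-Z|\le C|q|_1$. The second formula then gives
\begin{equation}\label{centre}
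Y_q(x_0)\ge\int_0^\pi Nq\,dx-C|q|_1^2 .
\end{equation}
Further, $(Y_q-Y)''=qY_q+(y_q-y)(T)$ has $L_1(0,\pi)$ norm at most $C|q|_1$, and $Y_q-Y$ vanishes at both endpoints. Hence
\begin{equation}\label{C1}
|Y_q'-Y'|\le C|q|_1,\qquad |Y_q-Y|\le C|q|_1\sin x .
\end{equation}
Fix $\rho>0$ so small that $C\rho\le N_0/2$ and $C\rho\le\cos^6x$ outside $J$. Take a continuous $\chi\ge0$ supported in $J$ with $|\chi|_1=1$, and define
$$
\Psi(q)=\varphi(\Lambda Y_q)+\bigl(\rho-|\varphi(\Lambda Y_q)|_1\bigr)^+\chi .
$$
This map is continuous on the cone of nonnegative functions in $C[0,\pi]$. Its range is bounded, because $|Y_q|\le T\|y_0\|_\infty$. By \eqref{C1} it takes bounded sets to precompact sets. Schauder's theorem provides a fixed point $q$.

Suppose that $|\varphi(\Lambda Y_q)|_1<\rho$. Then $|q|_1=\rho$. By \eqref{C1}, $Y_q\le0$ outside $J$, so $q$ is supported in $J$. By \eqref{centre}, $Y_q(x_0)\ge N_0\rho/2$. By \eqref{C1} again, $Y_q\ge N_0\rho/4$ on an interval whose length $l>0$ does not depend on $\Lambda$. Thus
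$$
\rho>l\,\inf\{\varphi(s):s\ge\Lambda N_0\rho/4\},
$$
which is false for large $\Lambda$. For such $\Lambda$ we conclude that $q=\varphi(\Lambda Y_q)$ and $|q|_1\ge\rho$. Then $\Lambda y_q$ is a second solution with the initial value $\Lambda y_0$. \epf

\section{Additional remarks}

{\it Weights.} For a nonincreasing weight one can take $\theta=0$. Theorem 1 then gives uniqueness for the weighted problems of the type studied in \cite{Wa2}, provided the data are nonnegative and $s\varphi(s)$ is nondecreasing. Monotonicity of the weight is needed here. If a positive weight in $C^1[0,T]$ is not nonincreasing, then $\lambda_1+\theta<0$ in large balls, and Theorem 4 applies with $\lambda=0$.

\smallskip\noindent
{\it Other operators.} The fractional Laplacian with zero exterior values in a bounded domain, a case of \cite{DFT}, satisfies \eqref{semi} with $\lambda_1>0$. As in the Dirichlet case, one uses the principal eigenfunction as the density of $\mu$. The Neumann Laplacian and the Laplacian in $\R^n$ satisfy \eqref{semi} and \eqref{strict} with $d\mu=dx$ and $\lambda_1=0$. For them, with $\varkappa=1$, monotonicity of $s\varphi(s)$ is the critical condition, and Theorem 2 applies.

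\smallskip\noindent
{\it Point sources.} The proof of Theorem 1 uses \eqref{duh} only for the difference of two solutions. So uniqueness among nonnegative solutions persists if $S(t)u_0$ is replaced by the heat kernel with a fixed pole. This corresponds to a chain with one end fixed.

\smallskip\noindent
{\it Signed data.} Theorem 5 rules out a uniqueness theorem for signed data under the sole assumption that $s\varphi(s)$ is nondecreasing. It does not decide the question for each individual potential. For instance, we make no claim about $\varphi(s)=s^2$ with large data that change sign.

\section*{Appendix}

The norm \eqref{norm} also yields existence without any compactness assumption on $A$. The iteration below is the usual shifted Picard scheme (cf. \cite{Am}). Here it need not preserve order, but it is a contraction in this norm.

\stat{Theorem A1} {\it Assume \eqref{semi}, \eqref{weight} and \eqref{mono} with $\lambda<\lambda_1+\theta$. Let $u_0,f\ge0$, $U\in\Y$ and $\av U\le L$ for a constant $L>0$. Then {\rm P} has exactly one solution $u$.

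Suppose in addition that $\psi(s)-Ms$ is nonincreasing on $[0,L]$ for some $M$. Define $y_0=U$ and
$$
(y_{k+1})_t=Ay_{k+1}-My_{k+1}+\bigl(M-\varphi(\av{y_k})\bigr)y_k+f,\qquad y_{k+1}(0)=u_0 .
$$
Then}
$$
\bigl\|\nn{y_k-u}\bigr\|\le\Bigl(\frac{M+\lambda}{M+\lambda_1+\theta}\Bigr)^k\|\av U\| .
$$

\pf Assume first the additional condition. With \eqref{low} it gives $-\lambda\le\varphi\le M$ on $[0,L]$, and \eqref{Mcond} holds for all $s_1,s_2\in[0,L]$. By \eqref{equiv}, the set ${\cal K}=\{y\in\Y:0\le y\le U\}$ is complete in the norm $\|\nn y\|$. For $y\in{\cal K}$ we have $0\le(M-\varphi(\av y))y\le MU$. By \eqref{shift}, one step of the iteration therefore maps $\cal K$ into itself. By Lemmas 3 and 5 this map is a contraction with the stated ratio. Its fixed point solves P, and the error estimate follows from $\nn{U-u}\le\av U$.

In the general case, take smooth probability densities $\eta_k$ supported in $(1,1+1/k)$ and put $\varphi_k(s)=\int\varphi(rs)\eta_k(r)\,dr$. Then $\varphi_k\to\varphi$ uniformly on $[0,L]$. The function
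$$
s\varphi_k(s)+\lambda s=\int\bigl(\psi(rs)+\lambda rs\bigr)r^{-1}\eta_k(r)\,dr
$$
is nondecreasing for $s\ge0$. The derivative $(s\varphi_k(s))'=-\int\varphi(rs)\,r\eta_k'(r)\,dr$ is bounded on $(0,L]$. By the first part, the problem with $\varphi_k$ has a solution $u_k\in{\cal K}$.

The function $u_l$ solves the problem with $\varphi_k$ and the source $f+(\varphi_k-\varphi_l)(\av{u_l})u_l$. Theorem 1 gives
$$
\bigl\|\nn{u_k-u_l}\bigr\|\le\frac{\|\av U\|}{\lambda_1+\theta-\lambda}\,\max_{[0,L]}|\varphi_k-\varphi_l| .
$$
Thus $u_k$ converges in $\Y$ to some $u\in{\cal K}$. Along a subsequence, $\varphi_k(\av{u_k})u_k\to\varphi(\av u)u$ in $\Y$ by dominated convergence. We can pass to the limit in \eqref{duh}, locally uniformly in $t$, so $u$ solves P. Uniqueness follows from Theorem 1. \epf

\end{document}
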